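\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bO}{\overline{\mathcal{O}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Inelastic boundary conditions in smooth domains]{On the uniqueness
threshold for the kinetic Fokker-Planck equation with inelastic boundary
conditions in smooth domains.}
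\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the kinetic Fokker-Planck equation with a smooth force field in a
smooth domain of $\R^N$ whose wall has restitution coefficient $0<r\le1$. For
the half-line without forces, Hwang, Jang and Vel\'azquez proved that solutions
are nonunique if $r<r_c=e^{-\pi/\sqrt3}$ and unique if $r>r_c$. We prove, in
every domain and every dimension, that uniqueness holds if and only if
$r\ge r_c$. If $r<r_c$, exactly one solution gives no mass to the singular set,
so the problem is well posed for probability densities at every $r$. On the
half-line we find all the solutions. Each is determined by the mass it keeps at
the singular point, and the possible masses are characterized by an Abel
equation.
\end{abstract}

\maketitle

\section{Introduction}

Boundary value problems for kinetic equations degenerate at the points where the
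velocity is tangent to the wall. These points form the singular set, also called
the grazing set, and solutions with smooth data can lose regularity there (cf.
\cite{Guo}). Diffusion in the velocity does not remove this effect. For the
Fokker-Planck equation with absorbing walls the solutions are only H\"older
continuous at the singular set (cf. \cite{HJV0}). H\"older estimates for rough
coefficients were obtained in \cite{Si}, \cite{Zhu}. The optimal regularity is
now known for specular reflection \cite{RW}, for inflow and diffuse conditions
\cite{KW1}, and for Maxwell and super-elastic conditions \cite{KW2}. These works
do not cover inelastic walls, for which uniqueness itself can fail.

The problem studied here is the following. Let $N\ge1$ and let $\Omega\subset\R^N$
be an open set, bounded or not, with nonempty $C^\infty$ boundary and inner unit
normal $n$. Write $z=(x,v)$ and $\cO=\Omega\times\R^N$. We split $\partial\cO$
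into the sets $\gamma_-$, $\gamma_0$, $\gamma_+$ on which $v\cdot n$ is negative,
zero and positive. Thus $\gamma_0$ is the singular set, and we put
$\cU=\bO\setminus\gamma_0$. For $0<r\le1$ the collision map is
\[
R:\gamma_-\to\gamma_+,\qquad R(x,v)=\big(x,\,v-(1+r)(v\cdot n)n\big).
\]
Given a force $b\in C^\infty(\R^{2N};\R^N)$ with $|b(z)|\le C(1+|z|)$ and a
probability measure $P_0$ on $\cO$, we consider
\begin{align}
\partial_tP+v\cdot\nabla_xP+\operatorname{div}_v(bP)&=\Delta_vP,
&&t>0,\ z\in\cO,\label{eq}\\
P(t,z)&=r^2P(t,Rz),&&t>0,\ z\in\gamma_-,\label{bc}\\
P(0,\cdot)&=P_0.\label{ic}
\end{align}
These equations describe a particle which obeys
\begin{equation}
dX_t=V_t\,dt,\qquad dV_t=b(X_t,V_t)\,dt+\sqrt2\,dB_t\label{sde}
\end{equation}
in $\Omega$, and whose normal velocity is multiplied by $-r$ at each collision.

For $r<1$, the earlier results that we know of concern $\Omega=(0,\infty)$ and
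$b=0$. The computations of McKean \cite{McK} show that the particle then reaches
$(0,0)$ in finite time, after infinitely many collisions, exactly when $r$ is
smaller than
\[
r_c=\exp(-\pi/\sqrt3).
\]
In the physics literature this is called inelastic collapse (cf. \cite{CSB}).
Bertoin \cite{Be}, for $r=0$, and Jacob \cite{J1}, \cite{J2}, for $r>0$,
constructed a motion which leaves $(0,0)$ at once, and proved uniqueness in law
for its stochastic equation. The problem \eqref{eq}-\eqref{ic} was studied by
Hwang, Jang and Vel\'azquez. Their main result is stated as Theorem 1 in
\cite{HJV1} and proved in \cite{HJV2}. It gives a unique weak solution if
$r_c<r\le1$, and infinitely many solutions if $r<r_c$. The latter come from
trapping, nontrapping and partially trapping conditions at $(0,0)$, each of which
prescribes an asymptotic behaviour. The value $r=r_c$ is left aside there, and
the set of all solutions is not determined.

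We use a concept of solution which prescribes no asymptotic behaviour. Let
\[
L=v\cdot\nabla_x+b\cdot\nabla_v+\Delta_v,\qquad \cL=\partial_t+L.
\]
A function $\varphi$ is \emph{reflecting} if $\varphi\circ R=\varphi$ on
$\gamma_-$, and \emph{subreflecting} if $\varphi\circ R\ge\varphi$ on $\gamma_-$.
Let $\cT$ be the set of reflecting functions in
$C_c^\infty([0,\infty)\times\bO)$. For a measurable family of measures
$P=(P_t)_{t>0}$ we write
\[
\langle P,f\rangle=\int_0^\infty\!\!\int f(t,z)\,P_t(dz)\,dt,\qquad
\cE_P(\varphi)=\langle P,\cL\varphi\rangle+\int\varphi(0,z)\,P_0(dz).
\]
Families which agree for almost every $t$ are identified.

\begin{definition}\label{def}
A weak solution of \eqref{eq}-\eqref{ic} is a measurable family $P$ of
probability measures on $\bO$ such that $\cE_P(\varphi)=0$ for all
$\varphi\in\cT$. It is nontrapping if $P_t(\gamma_0)=0$ for almost every $t$.
\end{definition}

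On the half-line, the functions in $\cT$ satisfy at the origin all three adjoint
conditions of \cite{HJV1}, so the definition favours none of them. Our main
result is the following.

\begin{theorem}\label{T1}
Let $N$, $\Omega$, $b$, $P_0$ be as above, and let $0<r\le1$.
\begin{itemize}
\item[(i)] On $(0,\infty)\times\cU$ every weak solution has a density which is
$C^\infty$ up to $\gamma_\pm$ and satisfies \eqref{eq}, \eqref{bc} pointwise.
\item[(ii)] If $r_c\le r\le1$, there is exactly one weak solution, and it is
nontrapping.
\item[(iii)] If $0<r<r_c$, the weak solutions form a convex set of infinite
dimension. Exactly one of them is nontrapping.
\end{itemize}
\end{theorem}

\begin{remark}
The threshold does not depend on the dimension, the curvature or the force, and
the critical value always lies on the side of uniqueness. For every $r\in(0,1]$
there is exactly one weak solution with $P_t\in L^1(\cO)$ for almost every $t$.
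By uniqueness it depends affinely on $P_0$, and so the solution map is a
contraction in total variation.
\end{remark}

In the setting of \cite{HJV1} we can also describe the remaining solutions. If
$r<r_c$, let $\kappa$ be the unique root in $(0,\frac12)$ of
\begin{equation}
r^\kappa=2\cos\big(\pi(\kappa+1)/3\big).\label{kappa}
\end{equation}
In the notation of \cite{HJV1}, $\kappa=3\beta(r)$. Start the particle with law
$P_0$ and let $\zeta$ be the time at which it reaches $\gamma_0$. Let
$P^{\min}_t$ be its law at time $t$ restricted to the event $\{t<\zeta\}$, and
let $m_*(t)=\PP(\zeta\le t)$.

\begin{theorem}\label{T2}
Let $\Omega=(0,\infty)$, $b=0$ and $0<r<r_c$. The map which sends $P$ to
$m(t)=P_t(\{(0,0)\})$ is a bijection from the set of weak solutions onto the set
of nonnegative functions of the form
\begin{equation}
m(t)=m_*(t)-\int_{[0,t)}(t-s)^{-\kappa/2}\mu(ds)\qquad\text{for a.e. }t,
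\label{abel}
\end{equation}
where $\mu$ is a nonnegative Radon measure on $[0,\infty)$. The inverse map is
given by
\begin{equation}
P_t=P_t^{\min}+\int_{[0,t)}\Gamma_{t-s}\,\mu(ds)+m(t)\,\delta_{(0,0)}.
\label{rep}
\end{equation}
Here $\Gamma_1$ is a probability measure on $\cU$ which depends only on $r$, and
$t^{\kappa/2}\Gamma_t$ is its image under $(x,v)\mapsto(t^{3/2}x,t^{1/2}v)$.
\end{theorem}

\begin{remark}
In \cite{HJV1} the nonuniqueness is attributed to the Dirac mass at the origin.
Theorem \ref{T2} shows that it has no other source. The trapping solution
corresponds to $\mu=0$ and the nontrapping one to $m=0$. We do not prove an
analogue of Theorem \ref{T2} in general domains.
\end{remark}

The hardest part is the uniqueness in (iii). If $N\ge2$ the singular set has
dimension $2N-2$, and the curvature couples the normal and tangential motions.
We solve an adjoint problem in which collapsed particles are restarted with a
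small speed $\eps$, and we expand its solutions near $\gamma_0$ uniformly in
$\eps$. They are H\"older continuous of order $\frac34$ along $\gamma_0$, whereas
the normal exponent $\kappa$ is smaller than $\frac12$. This gap allows us to
replace them by smooth functions in a thin layer, with an error which tends to
zero.

Several ingredients come from earlier work. The homogeneous profiles are those of
\cite{HJV1}. The random walk of the logarithms of the speeds, and the use of
renewal theory in the manner of Goldie \cite{Go}, appear in \cite{J1},
\cite{J2}. In particular, for the half-line without forces, the absence of
collapse at $r=r_c$ is known from \cite{McK}, \cite{J1}. The uniqueness in (iii)
is a counterpart of the one-dimensional result of \cite{J2}, but our solutions
are not assumed to be the laws of a process. For $r=1$, Bossy and Jabir
\cite{BJ} constructed the particle in curved domains by straightening the wall,
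and our comparison with a flat wall is of the same kind. The tangential estimate
adapts the coupling by change of measure of Guillin and Wang \cite{GW}. Extension
across the nonsingular boundary is used in \cite{Si}, \cite{Zhu}. Expansions
similar to \eqref{exp} below were proved by blow-up in \cite{KW2}, for a class of
boundary conditions which contains neither \eqref{bc} nor its adjoint.

The letters $C,c$ denote positive constants which may change from line to line.
We use H\"ormander's theorem \cite{Ho} in this form: if $\Lambda$ is smooth, a
distribution $u$ is smooth wherever $(\cL-\Lambda)u$ or $\cL^*u$ is smooth.

The paper is organized as follows. Section 2 deals with a flat wall. In Section 3
we study weak solutions away from $\gamma_0$ and prove (i). In Section 4 we
construct the particle dynamics and prove (ii). Section 5 contains the
asymptotics for the adjoint problem. They are used in Section 6 to prove (iii),
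and in Section 7 to prove Theorem \ref{T2}.

\section{A model problem: The flat wall.}

For $y\ge0$ and $w\in\R$ we write
\[
L_0=w\partial_y+\partial_w^2,\qquad\rho=y^{1/3}+|w|.
\]
The \emph{flat process} solves $dy=w\,dt$, $dw=\sqrt2\,dB$ and jumps from $(0,w)$
to $(0,-rw)$ when $w<0$. Its law is denoted by $\PP^\flat$. Let $\tau$ be the
time of the first bounce, $w_n$ the speed after the $n$-th bounce, and $\zeta$
the limit of the bounce times.

We use the following results of \cite{McK} (see also \cite{J1} and Section 2 of
\cite{J2}). From any point other than the origin, $\tau<\infty$ and $w_1>0$
almost surely. From $(0,1)$, the variable $w_1/r$ has density
$\frac3{2\pi}q^{3/2}(1+q^3)^{-1}$ on $q>0$. By scaling, the ratios
$Y_n=w_{n+1}/w_n$ are then independent copies of a variable $Y$ with
\[
M(\lambda):=\E Y^\lambda=\frac{r^\lambda}{2\cos(\pi(\lambda+1)/3)},\qquad
-\tfrac52<\operatorname{Re}\lambda<\tfrac12 .
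\]
In particular $\E\log Y=M'(0)=\log(r/r_c)$. If $r\ge r_c$, the random walk
$\log w_n$ has upper limit $+\infty$, and the flat process never reaches the
origin. If $r<r_c$, strict convexity shows that \eqref{kappa} has one root in
$(0,\frac12)$, and that
\[
M<1\ \text{on }(0,\kappa),\qquad M>1\ \text{on }(\kappa,\tfrac12),\qquad
M'(\kappa)>0.
\]

For $0<\lambda<\frac12$ let
$F_\lambda(y,w)=(9y)^{\lambda/3}U(-\frac\lambda3,\frac23;\frac{w^3}{9y})$, where
$U$ is the Tricomi function, with real cube roots at negative arguments. By Lemma
3.2 of \cite{HJV1}, applied with $\gamma=\lambda/3$ and $v=-w$,
\begin{equation}
\begin{gathered}
L_0F_\lambda=0,\qquad c\rho^\lambda\le F_\lambda\le C\rho^\lambda,\\
F_\lambda(0,w)=w^\lambda,\qquad F_\lambda(0,-w)=(rw)^\lambda/M(\lambda)
\quad\text{for }w>0.
\end{gathered}\label{F}
\end{equation}
The expansions 13.5.1 and 13.5.2 of \cite{AS}, which can be differentiated term
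by term, show that $F_\lambda$ is smooth up to $y=0$ away from the origin.
Homogeneity then gives $|\partial_wF_\lambda|\le C\rho^{\lambda-1}$.

\begin{lemma}\label{Lflat}
Let $0<\lambda<\frac12$. For the flat process started at $(y,w)\ne(0,0)$,
\[
\E^\flat w_1^\lambda=M(\lambda)F_\lambda(y,w),\qquad
\E^\flat\tau^{\lambda/2}\le C\rho^\lambda.
\]
If $r<r_c$ and $\lambda<\kappa$, then also
$\E^\flat\zeta^{\lambda/2}\le C\rho^\lambda$.
\end{lemma}

\begin{proof}
Take $\lambda'\in(\lambda,\frac12)$. During the first flight
$F_{\lambda'}(y_t,w_t)$ is a nonnegative local martingale. Hence
$\PP^\flat(\sup_{t<\tau}\rho_t>a)\le C(\rho/a)^{\lambda'}$, and therefore
$\E^\flat\sup_{t<\tau}\rho_t^\lambda\le C\rho^\lambda$. This justifies optional
stopping for $F_\lambda$, which gives the identity. The Burkholder-Davis-Gundy
inequality for $w_t$ gives the bound for $\tau$. Summing over the flights,
$\E^\flat\zeta^{\lambda/2}\le C\rho^\lambda\sum_{n\ge0}M(\lambda)^n$.
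\end{proof}

The next lemma is the source of all our asymptotic formulas.

\begin{lemma}\label{Lren}
Let $r<r_c$. There are numbers $\kappa<\theta<\theta'<\frac12$ and $C$, depending
only on $r$, with the following property. Suppose that $h$ is a Borel function on
$(0,\infty)$ with
\[
|h|\le1,\qquad h(0^+)=0,\qquad|h(w)-\E h(wY)|\le w^{\theta'}.
\]
Then there is a number $A$ with $|A|\le C$ and $|h(w)-Aw^\kappa|\le Cw^\theta$
for all $w>0$.
\end{lemma}

\begin{proof}
Since $Y$ has a density, $|M(\lambda)|<1$ if
$\frac\kappa2\le\operatorname{Re}\lambda\le\kappa$ and $\lambda\ne\kappa$.
Moreover, $M$ decays exponentially as $|\operatorname{Im}\lambda|\to\infty$. We
can thus fix $\theta\in(\kappa,\frac12)$ such that the simple zero $\kappa$ is
the only zero of $1-M$ in $\frac\kappa2\le\operatorname{Re}\lambda\le\theta$.
Fix any $\theta'\in(\theta,\frac12)$.

By Mellin inversion, the sum over $n\ge1$ of the laws of $Y_1\cdots Y_n$ equals
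$\nu(q)\,dq/q$, where
\[
\nu(q)=\frac1{2\pi i}\int_{\operatorname{Re}\lambda=\kappa/2}
\frac{M(\lambda)}{1-M(\lambda)}\,q^{-\lambda}d\lambda
=\frac{q^{-\kappa}}{M'(\kappa)}+O(q^{-\theta})\qquad\text{for all }q>0.
\]
The second equality follows by moving the contour to
$\operatorname{Re}\lambda=\theta$. Put $e(w)=h(w)-\E h(wY)$, so that
$|e(w)|\le2\min(w^{\theta'},1)$. As $Y_1\cdots Y_n\to0$ almost surely and
$h(0^+)=0$, iteration gives
\[
h(w)=e(w)+\int_0^\infty e(wq)\nu(q)\frac{dq}q
=\frac{w^\kappa}{M'(\kappa)}\int_0^\infty\frac{e(q)}{q^{1+\kappa}}\,dq
+O(w^\theta).\qedhere
\]
\end{proof}

\section{Weak solutions away from the singular set.}

\subsection{Coordinates and auxiliary functions.}

Near $\partial\Omega$ let $y$ be the signed distance to the wall, positive in
$\Omega$, and let $\pi$ be the nearest point projection. We work in a collar in
which both are smooth, $|y|\le1$ and $|D\pi|\le2$. There we use the coordinates
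$(p,y,w)$, where
\[
p=(\pi(x),D\pi(x)v)\in\gamma_0,\qquad w=v\cdot\nabla y.
\]
Then $\gamma_0=\{\rho=0\}$ and $R(p,0,w)=(p,0,-rw)$. A chart $\xi$ of
$\partial\Omega$ induces coordinates $p=(\xi,\eta)$, in which
\begin{equation}
L=L_0+b_\perp\partial_w+\eta\cdot\nabla_\xi+b_\parallel\cdot\nabla_\eta
+\mathsf a(\xi,y):\nabla_\eta^2 .\label{Lloc}
\end{equation}
Here $b_\perp=Lw$ and $b_\parallel=L\eta$ are smooth, and
$\mathsf a^{ij}=\nabla\xi_i\cdot\nabla\xi_j$ is positive definite. We have used
that $|\nabla y|=1$ and $\nabla y\cdot\nabla\xi_i=0$. If $N=1$, the variables
$\xi,\eta$ are absent.

The quantity $\bar w=\max(w,-rw)$ is invariant under $R$. A \emph{local cutoff}
is a product $\chi=\chi_1(t,p)\chi_2(y)\chi_3(\bar w)$ of smooth functions with
values in $[0,1]$, with compact support in the collar and with
$\chi_2=\chi_3=1$ near $0$. Local cutoffs belong to $\cT$. One can choose them
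equal to $1$ near any compact subset of $[0,\infty)\times\gamma_0$.

For $\sigma>0$ we fix a smooth convex function $\Phi_\sigma$ with
$\Phi_\sigma(s)=0$ for $s\le\sigma$ and $\Phi_\sigma(s)=s-2\sigma$ for
$s\ge3\sigma$. Then
\begin{equation}
0\le\Phi_\sigma'\le1,\qquad s-2\sigma\le\Phi_\sigma(s)\le s_+,\qquad
\cL\Phi_\sigma(f)\ge\Phi'_\sigma(f)\,\cL f.\label{Phi}
\end{equation}
Large values of $z$ will be controlled with the following function.

\begin{lemma}\label{LW}
There is a smooth function $W(t,z)=e^{-Ct}W_0(z)$ on $[0,\infty)\times\bO$ such
that $W_0\ge1+|z|^2$, $\cL W\le0$ and $W\circ R\le W$ on $\gamma_-$. Moreover,
$W_0(p,0,w)=W_0(p,0,0)$ for small $|w|$, locally uniformly in $p$.
\end{lemma}

\begin{proof}
Let $k\in C_c^\infty(-1,1)$ be even and equal to $w^2$ near $0$, with
$0\le k\le1$ and with $w^2-k(w)$ nondecreasing in $|w|$. Let $(\psi_i)$ be a
locally finite partition of unity on $\gamma_0$ with compact supports. Let
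$c_i(y)\in[0,1]$ be cutoffs, equal to $1$ near $0$, such that $\psi_ic_i$ is
supported in the collar. For $\delta_i\in(0,1)$ put
\[
W_0=2+|z|^2-\sum_i\psi_i(p)c_i(y)\,\delta_i^2k(w/\delta_i).
\]
By \eqref{Lloc}, $L$ applied to the $i$-th term is $\psi_ic_ik''(w/\delta_i)$
plus an error of order $\delta_i$. Choose $\delta_i$ so that this error is at
most $2^{-i}$. Then $LW_0\le CW_0$. The remaining properties follow from
\[
W_0(p,0,w)=2+|p|^2+\sum_i\psi_i(p)\big(w^2-\delta_i^2k(w/\delta_i)\big).\qedhere
\]
\end{proof}

Next we bound the mass in thin layers. Let $k$ now be a smooth convex function on
$[0,\infty)$ with bounded derivative, such that $k=0$ on $[0,\frac r4]$ and
$k''>0$ on $[\frac r2,1]$. Put $k_\delta(w)=\delta k(\bar w/\delta)$ for
$0<\delta\le1$. If $\chi$ is a local cutoff, then $0\le\chi k_\delta\in\cT$.
Since $k_\delta\le C|w|$ and $|k_\delta'|\le C$, formula \eqref{Lloc} gives
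\begin{equation}
\cL(\chi k_\delta)\ge\frac c\delta\,\chi\one_{\{\delta/2\le|w|\le\delta\}}
-C\one_{\operatorname{supp}\chi},\label{kdelta}
\end{equation}
with constants independent of $\delta$. We test with $\chi k_\delta$ and sum over
$\delta,\delta/2,\delta/4,\dots$ This shows that every weak solution satisfies
\begin{equation}
\langle P,\chi\one_{\{0<|w|\le\delta\}}\rangle\le C\delta.\label{layer}
\end{equation}

\subsection{The flux at the wall and the regularity of solutions.}

\begin{lemma}\label{Lflux}
Let $P$ be a weak solution. There is a nonnegative Radon measure $j$ on
$[0,\infty)\times\gamma_-$ such that
\[
\cE_P(\varphi)=-\int(\varphi\circ R-\varphi)\,dj
\]
for every $\varphi\in C_c^\infty([0,\infty)\times\bO)$ which is reflecting near
$\gamma_0$. In particular, $\cE_P(\varphi)\le0$ if such a function is
subreflecting.
\end{lemma}

\begin{proof}
Let $f(t,p,w)\in C_c^\infty([0,\infty)\times\gamma_-)$. Let
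$\psi\in C_c^\infty([0,1))$ be nonincreasing and equal to $1$ near $0$. The
function $y\psi(y/\delta)f$ belongs to $\cT$, and its image under $\cL$ converges
boundedly to $wf\one_{\{y=0\}}$ as $\delta\to0$. Hence $P$ gives no mass to
$\gamma_-$.

Given $\varphi$, take $f=\varphi\circ R-\varphi$. Then
$\varphi+\psi(y/\delta)f\in\cT$, and so
\[
-\cE_P(\varphi)=\cE_P\big(\psi(y/\delta)f\big)
=\lim_{\delta\to0}\big\langle P,\delta^{-1}w\psi'(y/\delta)f\big\rangle .
\]
Every $f$ arises from some $\varphi$, and $w\psi'\ge0$ on the support of $f$. The
limit is therefore a positive linear functional of $f$, that is, a Radon measure.
\end{proof}

Near a boundary point with $w\ne0$, each of the operators $\cL-\Lambda$ and
$\cL^*$ has the form $\mathcal A=\pm w\partial_y+\mathcal A'$, where
$\mathcal A'$ contains no derivative in $y$. Given smooth $h$ and $g$, we can
solve recursively for the Taylor coefficients in $y$ and apply Borel's lemma.
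This gives a smooth function $\psi$ near that point such that
\begin{equation}
\psi=h\ \text{ on }\{y=0\},\qquad
\one_{\{y>0\}}(\mathcal A\psi+g)\in C^\infty.\label{borel}
\end{equation}
A solution of \eqref{sde} in $\R^{2N}$ which ignores the wall will be called a
\emph{free particle}.

\begin{proof}[Proof of Theorem \ref{T1} (i)]
In $\cO$ the claim follows from H\"ormander's theorem. Extend $P$ by zero outside
$\bO$. Let $D$ be a small ball in $\R^{1+2N}$, centred on
$(0,\infty)\times\gamma_-$, in which $w<0$. Lemma \ref{Lflux} gives
$\langle P,\cL\varphi\rangle=\int\varphi\,dj$ for $\varphi\in C_c^\infty(D)$. Let
$P'$ be the space-time occupation measure of free particles issued from $j|_D$
and killed when they leave $D$. It is carried by $\{y<0\}$, and It\^o's formula
gives $\langle P',\cL\varphi\rangle=-\int\varphi\,dj$. Thus $\cL^*(P+P')=0$ in
$D$, and $P$ is smooth up to $\gamma_-$. By Green's formula,
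$j=|w|P\,dS\,dv\,dt$.

Now let $\varphi$ be supported near a point of $(0,\infty)\times\gamma_+$. Lemma
\ref{Lflux} and a change of variables give
\[
\langle P,\cL\varphi\rangle=-\int_{\{y=0\}}wh\varphi\,dS\,dv\,dt,\qquad
h=r^{-2}P\circ R^{-1}.
\]
Take $\psi$ from \eqref{borel} with $\mathcal A=\cL^*$ and $g=0$. By Green's
formula, $\cL^*(P-\psi\one_{\{y>0\}})$ is smooth. Hence $P-\psi\one_{\{y>0\}}$ is
smooth, and it vanishes for $y<0$. It follows that $P$ is smooth up to
$\gamma_+$ and equals $h$ there, which is \eqref{bc}.
\end{proof}

\section{The particle dynamics and the case $r\ge r_c$.}

\subsection{Killed and restarted particles.}\label{Sproc}

Let $S_0=\varnothing$, and for $\eps>0$ let
\[
S_\eps=\{p\in\gamma_0:W_0(p,0,\eps)=W_0(p,0,0)\}.
\]
By Lemma \ref{LW}, each compact subset of $\gamma_0$ lies in $S_\eps$ for all
small $\eps>0$. For $\eps\ge0$ we define a process $Z=Z^\eps$ by three rules. In
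$\cO$ it follows \eqref{sde}. At $z\in\gamma_-$ it jumps to $Rz$. If it starts at
or tends to a point $p\in\gamma_0$, it \emph{restarts} from $(p,0,\eps)$ if
$p\in S_\eps$, and it is killed otherwise. Let $\zeta^\eps$ be the killing time.
Thus $\zeta=\zeta^0$ is the time of the first arrival at $\gamma_0$.

These rules determine the path for all times up to killing. Indeed, as long as
the path is defined, $W(t,Z_t)$ is a nonnegative local supermartingale, so $Z$ is
bounded on bounded time intervals. Suppose that jumps accumulate at a finite time
$t_*$. Then $X_t$ converges to a point of $\partial\Omega$. Near $t_*$ the
component $p_t$ is a continuous It\^o process with bounded coefficients, and it
converges. The component $w_t$ is the sum of such a process and of positive
jumps, of size $(1+r)|w_{t-}|$ or $\eps$. As $w_t$ is bounded, the jumps are
summable. Hence restarts do not accumulate, $w_t\to0$, and the third rule applies
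at $t_*$.

We obtain a pathwise unique strong Markov process, and
\begin{equation}
\PP_z\Big(\sup_{t\le T,\ t<\zeta^\eps}W_0(Z_t)\ge a\Big)\le C_TW_0(z)/a
\label{tight}
\end{equation}
uniformly in $\eps$. Let $P^\eps_t$ be the law of $Z_t$ restricted to
$\{t<\zeta^\eps\}$ when $Z$ starts with law $P_0$. For $\eps=0$ this is
$P_t^{\min}$.

We shall often localize as follows. Let $Q''\Subset Q'\Subset Q$ be small
concentric coordinate boxes in $\{y\ge0\}$, centred at a point of $\gamma_0$.
Extend $b_\perp$, $b_\parallel$ and $\Sigma=(2\mathsf a)^{1/2}$ from $Q$ to
bounded Lipschitz functions, with $\Sigma=\Sigma(\xi,y)$ and $\Sigma^{-1}$
bounded. The \emph{local model} is the process
\begin{equation}
dy=w\,dt,\quad dw=b_\perp dt+\sqrt2\,dB^\perp,\qquad
d\xi=\eta\,dt,\quad d\eta=b_\parallel dt+\Sigma(\xi,y)\,dB^\parallel,
\label{model}
\end{equation}
with independent Brownian motions and the same collision rule. At $\rho=0$ it
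always restarts if $\eps>0$, and it is killed if $\eps=0$. For small $\eps$ it
has the same law as $Z$ up to the exit from $Q$. Jumps do not change $(p,y)$ and
do not increase $\max(|w|,\eps)$. The exponential martingale inequality therefore
gives
\begin{equation}
\PP_z(\text{exit from $Q$ before time }t)\le Ce^{-c/t},\qquad z\in\overline{Q'},
\label{exit}
\end{equation}
uniformly for small $\eps$. We also write $\PP^\flat$ for the law of the local
model with $b_\perp$ replaced by $0$. Under this law $(y,w)$ is the flat process
up to time $\zeta$. By Girsanov's theorem the two laws are equivalent on bounded
time intervals. The density $D_t=d\PP/d\PP^\flat$ is the exponential martingale
of a bounded integrand, so $\sup_{t\le1}D_t$ has moments of all orders, bounded
uniformly in $z$ and $\eps$.

\begin{lemma}\label{Lhit}
If $r\ge r_c$, then $\PP_z(\zeta=\infty)=1$ for all $z\in\cU$. If $r<r_c$, then
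$(\zeta,Z_{\zeta-})\to(0,p)$ in probability as $z\to p\in\gamma_0$, and
$\PP_z(\zeta\le t)>0$ for all $z\in\cO$ and $t>0$.
\end{lemma}

\begin{proof}
Cover $\gamma_0$ by countably many boxes $Q$. On the event $\{\zeta<\infty\}$ the
path stays in one of them from some rational time until $\zeta$. If this event
has positive probability, the Markov property and the equivalence of laws imply
that the flat process reaches the origin with positive probability. This is false
if $r\ge r_c$.

Let $r<r_c$, and let $Q$ be centred at $p$. For $z\in Q'$ and $t\le1$, the
probability that $\zeta>t$ or that the path leaves $Q$ before $\zeta$ is at most
$Ce^{-c/t}+C\,\PP^\flat_z(\zeta>t)^{1/2}$. The second term tends to zero as
$z\to p$, by Lemma \ref{Lflat}. Since $Q$ and $t$ can be taken arbitrarily small,
the convergence follows. Finally, let $z=(x,v)\in\cO$. There are smooth curves in
$\Omega$ which leave $x$ with velocity $v$ and are at rest at time $t/2$, as
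close as we wish to a fixed boundary point. By Girsanov's theorem and the full
support of Wiener measure, the particle follows such a curve closely, in position
and velocity, with positive probability. Together with the convergence just
proved, this gives $\PP_z(\zeta\le t)>0$.
\end{proof}

\subsection{The minimal solution.}

\begin{proposition}\label{Pmin}
For every $r\in(0,1]$, every weak solution satisfies $P\ge P^{\min}$.
\end{proposition}

The proof needs smooth solutions of the adjoint equation.

\begin{lemma}\label{Lsmooth}
Let $g(t,z)$ and $\Lambda(z)\ge0$ be smooth and bounded, with $g=0$ for
$t\ge T$. For $\eps\ge0$ let
\begin{equation}
u(s,z)=\E_z\int_0^{\zeta^\eps}e^{-\int_0^t\Lambda(Z_{t'})dt'}g(s+t,Z_t)\,dt.
\label{pot}
\end{equation}
Then $u$ is reflecting, $u\in C^\infty([0,\infty)\times\cU)$, and
$(\cL-\Lambda)u=-g$ on this set.
\end{lemma}

\begin{proof}
The function $u$ is reflecting by construction. Extend $g$ and $\Lambda$ smoothly
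to negative times and across the wall. Let $D\subset\R^{1+2N}$ be a ball. We say
that a bounded Borel function $u$ has the mean value property in $D$ if, for free
particles started in $D$ and stopped on $\partial D$,
\[
e^{-\int_0^t\Lambda}u(s+t,Z_t)+\int_0^te^{-\int_0^{t'}\Lambda}g(s+t',Z_{t'})\,dt'
\]
has constant expectation.

Such a function is a smooth solution in $D$. To see this, cut off the
coefficients outside $D$ and let $\mathcal S_t$ be the free space-time
Feynman-Kac semigroup. The probability of leaving $D$ before time $t$ is $o(t)$,
locally uniformly. Hence $(\mathcal S_tu-u)/t\to-g$ locally uniformly in $D$. For
$\varphi\in C_c^\infty(D)$ we have
$(\mathcal S_t^*\varphi-\varphi)/t\to(\cL-\Lambda)^*\varphi$ in $L^1$. So $u$ is a
distributional solution, and it agrees almost everywhere with a smooth function.
It agrees everywhere, because $u=\lim_{t\to0}t^{-1}\int_0^t\mathcal S_{t'}u\,dt'$
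and the free particle has a density at positive times.

By the Markov property this applies to \eqref{pot} in $\cO$. Next let $D$ be a
small ball centred on $\gamma_+$, in which $w>0$. Extend $u$ to $D\cap\{y<0\}$ by
the Feynman-Kac formula for a free particle stopped when it leaves this set. We
take the terminal value $u$ on $\{y=0\}$ and $0$ elsewhere. Since $y$ increases
along free paths in $D$, the extension has the mean value property in $D$. Hence
$u$ is smooth up to $\gamma_+$.

It follows that $h=u\circ R$ is smooth on $\gamma_-$. A particle which starts
close to a point of $\gamma_-$ hits $\gamma_-$ nearby and after a short time,
with probability close to one. So $u$ attains the values $h$ continuously. Take
$\psi$ from \eqref{borel} with $\mathcal A=\cL-\Lambda$. The function $u-\psi$
vanishes continuously at $y=0$, and $\mathcal A$ is of first order in $y$.
Therefore
\[
\mathcal A\big((u-\psi)\one_{\{y>0\}}\big)=-\one_{\{y>0\}}(\mathcal A\psi+g)
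\]
in distributions. The right side is smooth, so $u$ is smooth up to $\gamma_-$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pmin}]
Let $K\subset\cU$ be compact. There is a reflecting $\chi\in C_c^\infty(\cU)$
with $0\le\chi\le1$ and $\chi=1$ on $K$. Indeed, take
$0\le\chi_0\in C_c^\infty(\cU)$ with $\chi_0\ge1$ on $K$. Add a nonnegative
function in $C_c^\infty(\cU)$ with boundary values $\chi_0\circ R^{\pm1}$ on
$\gamma_\mp$, and compose the sum with a smooth truncation.

Let $0\le g\in C_c^\infty([0,T)\times\bO)$, and let $u_\ell$ be given by
\eqref{pot} with $\eps=0$ and $\Lambda=\ell(1-\chi)$. The function
$t\mapsto\chi(Z_t)$ is continuous. Hence $u_\ell$ decreases to $0$ as
$\ell\to\infty$ on the compact set $[0,T]\times\{\chi=\frac12\}$. By Dini's
theorem, $u_\ell<\sigma$ on this set for large $\ell$. Then
$\varphi=\one_{\{\chi>1/2\}}\Phi_\sigma(u_\ell)$ belongs to $\cT$, and
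$\cL\varphi\ge-g$ by \eqref{Phi}. If $T_K$ is the exit time from $K$, we obtain
\[
\langle P,g\rangle\ge\int\varphi(0,z)\,P_0(dz)
\ge\int_K\E_z\int_0^{T_K}g(t,Z_t)\,dt\,P_0(dz)-2\sigma.
\]
Let $\sigma\to0$, and let $K$ exhaust $\cU$, so that $T_K\uparrow\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} (ii)]
By Lemma \ref{Lhit}, $P_t^{\min}$ is a probability measure on $\cU$. By It\^o's
formula, $P^{\min}$ is a weak solution. Any weak solution dominates it and has
the same mass, so the two coincide.
\end{proof}

\begin{remark}
This proof uses only test functions which vanish near $\gamma_0$, together with
the bound $P_t(\bO)\le1$.
\end{remark}

\section{Asymptotics of the adjoint problem near the singular set.}

From now on $r<r_c$, and $\theta,\theta'$ are as in Lemma \ref{Lren}. Let $g$ be
smooth, with $g$ and $\partial_tg$ bounded and $g=0$ for $t\ge T$. Let $u^\eps$
be given by \eqref{pot} with $\Lambda=0$. It is bounded and Lipschitz in $s$,
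uniformly in $\eps$. We denote its values on $\gamma_0$ by $\bar u^\eps(s,p)$.
They equal $u^\eps(s,p,0,\eps)$ if $p\in S_\eps$, and they vanish otherwise.

\begin{proposition}\label{Pexp}
Let $K\subset\gamma_0$ be compact. There are $C,\eps_0,\rho_0>0$ such that the
following holds for $0\le\eps\le\eps_0$. The norm of $\bar u^\eps$ in
$C^{3/4}([0,\infty)\times K)$ is at most $C$, and
\begin{equation}
\big|u^\eps(s,p,y,w)-\bar u^\eps(s,p)-A^\eps(s,p)F_\kappa(y,w)\big|
\le C\rho^\theta\label{exp}
\end{equation}
for $s\ge0$, $p\in K$ and $\rho\le\rho_0$. The coefficient satisfies
$|A^0|\le C$, and $|A^\eps|\le C\eps^{\theta-\kappa}$ if $\eps>0$.
\end{proposition}

It is enough to work in the boxes of Subsection \ref{Sproc}. We write
$u=u^\eps$, and all constants are uniform in $s$ and in small $\eps$. The proof
rests on two lemmas. The first one gives regularity in the tangential variables.

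\begin{lemma}\label{Ltan}
If $z=(p,y,w)$ and $\tilde z=(\tilde p,y,w)$ belong to $\overline{Q'}$, then
\[
|u(s,z)-u(s,\tilde z)|\le C|p-\tilde p|^{3/4}.
\]
\end{lemma}

\begin{proof}
We may assume that $\delta=|p-\tilde p|\in(0,1)$. Put $t_0=\delta^{1/6}$ and
$\ell=t_0-t$. Let $Z=(\xi,\eta,y,w)$ be the local model started at $z$. For
$t<t_0$ define $\alpha=(\alpha_1,\alpha_2)$ by
\[
d\alpha_1=\frac{\alpha_2-\alpha_1}{\ell}\,dt,\qquad
d\alpha_2=-\frac{\alpha_1+\alpha_2}{\ell}\,dt
+\big[\Sigma(\xi+\ell\alpha_1,y)-\Sigma(\xi,y)\big]dB^\parallel,
\]
and set
\[
\tilde Z=(\xi+\ell\alpha_1,\ \eta+\alpha_2-2\alpha_1,\ y,\ w).
\]
We choose $\alpha(0)$ so that $\tilde Z$ starts at $\tilde z$. Then
$|\alpha(0)|\le C\delta/t_0$. The two processes have the same normal component,
so they bounce, restart or die together.

By It\^o's formula, the drift of $|\alpha|^2$ is at most
$(C-2/\ell)|\alpha|^2$. Hence $e^{-Ct}|\alpha|^2/\ell^2$ is a nonnegative
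supermartingale. It follows that
\begin{equation}
\E\,|\alpha_t|^2/\ell^2\le C\delta^2t_0^{-4},\qquad
\tilde Z_{t_0}=Z_{t_0}\ \text{ almost surely}.\label{alpha}
\end{equation}
We have $d(\ell\alpha_1)=(\alpha_2-2\alpha_1)dt$. Therefore $\tilde Z$ solves
\eqref{model} with the following additional drift in $(\eta,w)$:
\[
\mathsf d=\Big(\frac{\alpha_1-3\alpha_2}{\ell}+b_\parallel(Z)-b_\parallel(\tilde Z),\
b_\perp(Z)-b_\perp(\tilde Z)\Big).
\]
Since $|\mathsf d|\le C|\alpha|/\ell$, we get
$I:=\E\int_0^{t_0}|\mathsf d|^2dt\le C\delta^2t_0^{-3}$. The noise in $(\eta,w)$
is uniformly nondegenerate. By Girsanov's theorem we can remove $\mathsf d$ up to
the time when $\int|\mathsf d|^2$ reaches $1$, with a relative entropy at most
$CI$. That time precedes $t_0$ with probability at most $I$. We now use Pinsker's
inequality and uniqueness for \eqref{model}. They show that the law of
$\tilde Z$ on $[0,t_0]$ is within $C\sqrt I$, in total variation, of the law of
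the local model started at $\tilde z$.

Extend $g$ and $u$ from $Q$ to bounded functions, with $g$ Lipschitz, and let
both vanish after killing. Consider the bounded functional
\[
\Psi(Z)=\int_0^{t_0}g(s+t,Z_t)\,dt+u(s+t_0,Z_{t_0}).
\]
By the Markov property and \eqref{exit}, its expectations for the local models
started at $z$ and $\tilde z$ differ from $u(s,z)$ and $u(s,\tilde z)$ by at most
$Ce^{-c/t_0}$. By \eqref{alpha}, $\E|\Psi(Z)-\Psi(\tilde Z)|\le C\delta$. Hence
\[
|u(s,z)-u(s,\tilde z)|\le C\big(\delta t_0^{-3/2}+\delta+e^{-c/t_0}\big)
\le C\delta^{3/4}.\qedhere
\]
\end{proof}

The second lemma freezes $s$ and $p$ during one flight.

\begin{lemma}\label{Lone}
For $z=(p,y,w)\in Q''$ with $\rho>0$,
\[
\big|u(s,p,y,w)-\E^\flat_{y,w}\,u(s,p,0,w_1)\big|\le C\rho^{\theta'}.
\]
\end{lemma}

\begin{proof}
Let $\tau_*$ be the minimum of $1$, the first bounce time $\tau$, and the exit
time from $Q'$. The strong Markov property gives
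\[
u(s,z)=\E^\flat\Big[D_{\tau_*}\Big(u(s+\tau_*,Z_{\tau_*})
+\int_0^{\tau_*}g(s+t,Z_t)\,dt\Big)\Big].
\]
On $\{\tau_*=\tau\}$ we have $Z_{\tau_*}=(p_{\tau_*},0,w_1)\in\overline{Q'}$. By
Lemma \ref{Ltan}, the quantity to be estimated is thus at most
\[
C\Big(\E^\flat|D_{\tau_*}-1|+\E^\flat\tau_*+\E^\flat|p_{\tau_*}-p|^{3/4}
+\PP^\flat(\tau_*<\tau)\Big).
\]
If $\tau_*<\tau$, then either $\tau_*=1$ or the path has travelled a fixed
distance without jumps. The inequalities of Burkholder-Davis-Gundy, H\"older and
Markov give, for any $q>1$,
\[
\E^\flat|D_{\tau_*}-1|\le C_q\big(\E^\flat\tau_*^{q/2}\big)^{1/q},\quad
\E^\flat|p_{\tau_*}-p|^{3/4}\le C\E^\flat\tau_*^{3/8},\quad
\PP^\flat(\tau_*<\tau)\le C\E^\flat\tau_*^{1/2}.
\]
Since $\tau_*\le\min(\tau,1)$, Lemma \ref{Lflat} gives
$\E^\flat\tau_*^a\le C\rho^\lambda$ whenever $a\ge\frac14$ and
$0<\lambda<\frac12$. It remains to choose $\lambda$ and $q$ with
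$\lambda/q\ge\theta'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pexp}]
The H\"older bound follows from Lemma \ref{Ltan}. Fix $s$ and $p\in Q''$, and let
\[
h(w)=u(s,p,0,w)-\bar u^\eps(s,p),\qquad w>0.
\]
This function is bounded. The strong Markov property at $\zeta$, Lemma
\ref{Lhit} and the continuity of $\bar u^\eps$ give $h(0^+)=0$. Moreover,
$|h(w)-\E h(wY)|\le Cw^{\theta'}$. For small $w$ this is Lemma \ref{Lone}, and
for the other $w$ it follows from boundedness. Lemma \ref{Lren} now gives
\[
|h(w)-A^\eps w^\kappa|\le Cw^\theta\quad\text{for all }w>0,\qquad|A^\eps|\le C.
\]
We insert this in Lemma \ref{Lone}. By Lemma \ref{Lflat},
$\E^\flat w_1^\kappa=F_\kappa(y,w)$ and $\E^\flat w_1^\theta\le C\rho^\theta$, so
we obtain \eqref{exp}. If $\eps>0$, the restart rule says that $h(\eps)=0$.
Hence $|A^\eps|\le C\eps^{\theta-\kappa}$.
\end{proof}

We also need a barrier of size $\rho^\kappa$.

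\begin{lemma}\label{LH}
Let $K\subset[0,\infty)\times\gamma_0$ be compact. There is a continuous
subreflecting function $H\ge0$, with compact support in $[0,\infty)\times\bO$,
such that $H=0$ on $\gamma_0$ and $H\ge\rho^\kappa$ near $K$. Outside $\gamma_0$
the function $H$ is smooth and $\cL H$ is bounded.
\end{lemma}

\begin{proof}
Let $\chi$ be a local cutoff equal to $1$ near $K$, and put
\[
F=F_\kappa+F_\theta,\qquad q=\chi\exp\big(-\tfrac12b_\perp(p,0,0)w\big).
\]
By \eqref{Lloc} and \eqref{F},
\[
\cL(qF)=F\,\cL q+(2\partial_wq+b_\perp q)\,\partial_wF.
\]
The factor in parentheses is smooth and vanishes on $\gamma_0$, so it is
$O(\rho)$. As $\partial_wF=O(\rho^{\kappa-1})$, the right side is bounded. For
$w>0$, \eqref{F} and $M(\kappa)=1$ give
\[
(qF)(t,p,0,rw)-(qF)(t,p,0,-w)
=\chi\Big[\big(1-M(\theta)^{-1}\big)(rw)^\theta+O(w^{1+\kappa})\Big].
\]
Since $M(\theta)>1$, this is nonnegative if the support of $\chi$ in $w$ is small
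enough. We take for $H$ a large multiple of $qF$.
\end{proof}

\section{The case $r<r_c$: Nontrapping and trapping solutions.}

\subsection{Existence of a nontrapping solution.}

In this subsection $P_0$ may be any probability measure on $\bO$.

\begin{proposition}\label{Pex}
Every sequence $\eps\to0^+$ has a subsequence along which $P^\eps_t\,dt$
converges weakly, on bounded time intervals, to a nontrapping weak solution.
\end{proposition}

\begin{proof}
By \eqref{tight} the measures are tight on each $[0,T]\times\bO$. Since $S_\eps$
eventually contains each compact subset of $\gamma_0$, the same bound gives
$\PP(\zeta^\eps\le T)\to0$. A subsequence therefore converges to a measure
$P_t\,dt$ in which the $P_t$ are probability measures.

Let $\varphi\in\cT$. For small $\eps$ no killing occurs in its support, and
It\^o's formula gives
\begin{equation}
\cE_{P^\eps}(\varphi)=-\E\sum\big[\varphi(t,p,0,\eps)-\varphi(t,p,0,0)\big].
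\label{defect}
\end{equation}
The sum runs over the times $t$ and places $p$ of the restarts. We choose
$\varphi=\chi k_\delta$ and use \eqref{kdelta}:
\[
\frac c\delta\langle P^\eps,\chi\one_{\{\delta/2\le|w|\le\delta\}}\rangle
+k_\delta(\eps)\,\E\sum\chi(t,p,0,\eps)\le C.
\]
The process spends no time on $\{w=0\}$, because each flight has a density.
Hence $\langle P^\eps,\chi\one_{\{|w|<\delta\}}\rangle\le C\delta$. This bound
passes to the limit, so $P$ gives no mass to $\gamma_0$.

Taking $\delta=\eps$, we see that the expected number of restarts in a compact
set is $O(1/\eps)$. A smooth reflecting function satisfies
$\varphi(t,p,0,-w)=\varphi(t,p,0,rw)$ for $w>0$. Since $r<1$, this implies
\begin{equation}
\partial_w\varphi=\partial_w^2\varphi=0\quad\text{on }\gamma_0.\label{flatphi}
\end{equation}
Each term in \eqref{defect} is therefore $O(\eps^2)$, and $\cE_P(\varphi)=0$.
\end{proof}

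\subsection{Uniqueness of the nontrapping solution.}

\begin{proposition}\label{Puni}
Let $P$ be a nontrapping weak solution and let
$0\le g\in C_c^\infty([0,T)\times\bO)$. Then
$\limsup_{\eps\to0^+}\langle P^\eps,g\rangle\le\langle P,g\rangle$.
\end{proposition}

\begin{proof}
We normalize $g$ so that $0\le u^\eps\le1$. Four small parameters will be chosen,
in the order $a,a',\eps,\sigma$.

\emph{Step 1: adding the barrier.} Given $a>0$, let
\[
K=\{(t,z):t\le T+1,\ aW(t,z)\le3\}.
\]
This set is compact, and $R$ maps $K\cap\gamma_-$ into $K$. Let $H$ be given by
Lemma \ref{LH} for $K\cap\gamma_0$. Let $a'>0$ be so small that
$a'H\le\min(1,aW)$, and put $G=u^\eps+a'H$. Then $G$ is subreflecting, and
\[
\cL G\ge-g-C_aa'\quad\text{outside }\gamma_0,
\]
where $C_a$ does not depend on $a'$, $\eps$ or $\sigma$. Near $K\cap\gamma_0$,
Proposition \ref{Pexp} gives
$|u^\eps-\bar u^\eps|\le C\eps^{\theta-\kappa}\rho^\kappa+C\rho^\theta$. Hence
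there is $\rho_1>0$ such that, for all small $\eps>0$,
\begin{equation}
\tfrac12a'\rho^\kappa\le G-\bar u^\eps\le C\rho^\kappa
\quad\text{on }K_1=K\cap\{\rho\le\rho_1\}.\label{gap}
\end{equation}

\emph{Step 2: smoothing near $\gamma_0$.} We mollify $\bar u^\eps$ in $(t,p)$ at
the scale $c\sigma^{4/3}$, using finitely many charts and an even extension in
$t$. By the $C^{3/4}$ bound we obtain a smooth function $\psi(t,p)$ with
\[
|\psi-\bar u^\eps|\le\sigma/2,\qquad|\cL\psi|\le C\sigma^{-5/3}
\quad\text{on }K_1.
\]
Define
\[
f=\psi+\Phi_\sigma(G-\psi)\ \text{ on }K_1,\qquad
f=G-2\sigma\ \text{ on }K\setminus K_1,
\]
and let $J=K_1\cap\{\rho^\kappa\le8\sigma/a'\}$. By \eqref{gap} we have
$f=G-2\sigma$ on $K_1\setminus J$, and $f=\psi$ near $\gamma_0$. So $f$ is smooth
on $K$ if $\sigma$ is small. Also $G-2\sigma\le f\le2$.

The function $f$ is subreflecting. On $K_1$ this holds because $R$ preserves
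$\psi$ and does not increase $\rho$. Outside $K_1$ it follows from
$f\circ R\ge G\circ R-2\sigma\ge f$. On $K_1\setminus\gamma_0$, \eqref{Phi} gives
$\cL f\ge\Phi_\sigma'\cL G+(1-\Phi_\sigma')\cL\psi$. Therefore
\begin{equation}
\cL f\ge-g-C_aa'-C\sigma^{-5/3}\one_J\quad\text{on }K\setminus\gamma_0.
\label{Lf}
\end{equation}

\emph{Step 3: testing the equation.} Let $\varphi=\Phi_\sigma(f-aW)$ on $K$, and
$\varphi=0$ elsewhere. This function vanishes where $aW\ge2$. It also vanishes
for $t\ge T$, since there $f\le\max(\sigma/2,a'H)$. Hence
$\varphi\in C_c^\infty([0,\infty)\times\bO)$. By Lemma \ref{LW} it is
subreflecting, and it is reflecting near $\gamma_0$. Lemma \ref{Lflux} gives
$\cE_P(\varphi)\le0$.

By \eqref{Phi} and $\cL W\le0$, the lower bound \eqref{Lf} holds for
$\cL\varphi$ too. Moreover,
\[
\varphi(0,\cdot)\ge u^\eps(0,\cdot)-\min(1,aW_0)-4\sigma,\qquad
\int u^\eps(0,z)\,P_0(dz)=\langle P^\eps,g\rangle.
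\]
Since $P$ is nontrapping, it is absolutely continuous by Theorem \ref{T1} (i).
The values of $\cL\varphi$ on $\gamma_0$ are then irrelevant, and \eqref{layer}
gives $\langle P,\one_J\rangle\le C(\sigma/a')^{1/\kappa}$. We conclude that
\[
\langle P^\eps,g\rangle\le\langle P,g\rangle+C_aTa'+\int\min(1,aW_0)\,dP_0
+4\sigma+C\sigma^{-5/3}(\sigma/a')^{1/\kappa}.
\]
As $1/\kappa>2$, the last two terms tend to zero with $\sigma$. We then let
$\eps\to0$, $a'\to0$ and $a\to0$, in this order.
\end{proof}

\subsection{Trapping solutions and the end of the proof.}

\begin{proof}[Proof of Theorem \ref{T1} (iii)]
Proposition \ref{Pex} provides a nontrapping solution. By Proposition \ref{Puni}
every nontrapping solution dominates it. Both have mass one, so they coincide.

The set of weak solutions is clearly convex. To construct more of them, consider
the diffusion on $\gamma_0$ with generator $L_{\tan}\psi=L(\psi\circ p)|_{\gamma_0}$.
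It describes a particle sliding along the wall, or at rest if $N=1$. By
\eqref{Lloc} and \eqref{flatphi}, we have
$L\varphi=L_{\tan}(\varphi|_{\gamma_0})$ on $\gamma_0$ for $\varphi\in\cT$. The
same is true for $W$, so this diffusion does not explode.

Fix $t_1>0$. Run $Z^0$ until time $\zeta$, and continue from $Z_{\zeta-}$ with
the sliding diffusion. For $t\le t_1$ let $P_t$ be the law of this process. For
$t>t_1$ use a solution from Proposition \ref{Pex} with initial datum $P_{t_1}$.
It\^o's formula on $[0,t_1]$ and the weak formulation on $[t_1,\infty)$ show that
$P$ is a weak solution. It satisfies $P_t(\gamma_0)=m_*(t)\one_{\{t\le t_1\}}$
for almost every $t$. By Lemma \ref{Lhit}, $m_*(t)>0$ for all $t>0$. The
solutions obtained for different values of $t_1$ are therefore linearly
independent.
\end{proof}

\section{Description of all the solutions on the half-line.}

We now take $\Omega=(0,\infty)$ and $b=0$. Then $(y,w)=(x,v)$, and $\gamma_0$ is
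the origin. Let $\cG$ be the space of functions $\omega(t)+g_0(t,z)$ with
$\omega\in C_c^\infty([0,\infty))$ and $g_0\in C_c^\infty([0,\infty)\times\bO)$.
For $g\in\cG$, write $u_g$ and $A_g$ for the functions $u^0$ and $A^0$ of Section
5. By \eqref{exp},
\begin{equation}
u_g(s,z)=A_g(s)F_\kappa(z)+O(\rho^\theta)\quad\text{as }z\to0,\label{exp1}
\end{equation}
uniformly in $s$. Thus $A_g$ is continuous with compact support, and the map
$g\mapsto A_g$ is linear and positive.

Suppose that $\varphi\in\cG$ is reflecting and vanishes at $z=0$. It\^o's formula
gives $\varphi=-u_{\cL\varphi}$, and $\varphi=O(\rho)$. Therefore
\begin{equation}
\cE_{P^{\min}}(\varphi)=0,\qquad A_{\cL\varphi}=0.\label{null}
\end{equation}
In this section $\chi_0(z)=\chi_2(x)\chi_3(\bar w)$ is the spatial part of a
local cutoff, and $\chi^\ell(x,v)=\chi_0(x/\ell^3,v/\ell)$. For a cutoff
$\omega(t)\ge0$ we put $H=\omega\chi_0F_\kappa$. This function is reflecting,
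and $\cL H$ is bounded on $\cU$.

\subsection{The mass emitted from the singular point.}

\begin{lemma}\label{LGamma}
There are a constant $c_0>0$ and measures $\Gamma_t$ as described in Theorem
\ref{T2} such that
\[
A_g(s)=c_0\int_0^\infty\!\!\int g(s+t,z)\,\Gamma_t(dz)\,dt,\qquad g\in\cG.
\]
\end{lemma}

\begin{proof}
By translation in time it suffices to consider $s=0$. The positive functional
$g\mapsto A_g(0)$ is given by a Radon measure $\Gamma$ on
$[0,\infty)\times(\bO\cup\{\infty\})$. It\^o's formula gives
$H\le Cu_{\tilde\omega}$ if the cutoff $\tilde\omega$ equals $1$ on the support
of $\omega$. Hence $\Gamma\ne0$.

Apply \eqref{null} to $\varphi=\omega(1-\chi^\ell)$, with any
$\omega\in C_c^\infty([0,\infty))$. Since $|L\chi^\ell|\le C\ell^{-2}$, the limit
$\ell\to\infty$ gives $\int_{\{z=\infty\}}\omega'\,d\Gamma=0$. So $\Gamma$ has no
mass at infinity.

Next apply It\^o's formula to $\chi k_\delta$, use \eqref{kdelta}, and sum over
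dyadic scales. For a suitable cutoff $\tilde\omega$ this gives
$u_g\le C\delta\,u_{\tilde\omega}$ whenever
$0\le g\le\chi\one_{\{|v|\le\delta\}}$. Then $\int g\,d\Gamma\le C\delta$ for all
such $g\in\cG$. So $\Gamma$ has no mass at $z=0$.

Finally, let $g_\ell(t,x,v)=g(\ell^2t,\ell^3x,\ell v)$. By scaling,
$u_{g_\ell}(0,x,v)=\ell^{-2}u_g(0,\ell^3x,\ell v)$. Hence
$\int g_\ell\,d\Gamma=\ell^{\kappa-2}\int g\,d\Gamma$. It follows that $\Gamma$
has no mass at $t=0$. It also follows that, in the variables
$(t,t^{-3/2}x,t^{-1/2}v)$, it is the product of $t^{-\kappa/2}dt$ and a finite
measure, which we write as $c_0\Gamma_1$.
\end{proof}

\begin{lemma}\label{Lpos}
Let $P$ be a weak solution. If $g\in\cG$ and $A_g\ge0$, then
$\langle\one_{\cU}P-P^{\min},g\rangle\ge0$.
\end{lemma}

\begin{proof}
We first show that $\cE_P(\varphi)\le0$ if $\varphi$ is smooth, bounded,
reflecting and zero for large $t$, and $\cL\varphi$ is bounded below. Conservation
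of mass gives $\cE_P(\omega)=0$ for functions of $t$ alone. Adding such a
function, we may assume that $\varphi\ge0$ and that $\cL\varphi=0$ wherever
$\varphi=0$. Lemma \ref{Lflux} applies to $\Phi_\sigma(\varphi-\sigma W)$. The
claim follows from \eqref{Phi} and Fatou's lemma as $\sigma\to0$.

Let $g=0$ for $t\ge T$, and take $\omega=1$ on $[0,T]$ in the definition of $H$.
Let $u=u_g+aH$ with $a>0$. By \eqref{exp1}, if $\ell$ is small then $u\ge aH/2$
and $\chi_0=1$ on the support of $\chi^\ell$. The function
\[
\varphi=u+\chi^\ell\big(\Phi_\sigma(u)-u\big)
\]
is smooth, bounded and reflecting, and it vanishes near the origin. On $\cU$,
\[
\cL\varphi\ge\cL u+\big(\Phi_\sigma'(u)-1\big)
\big(\chi^\ell\cL u+2\partial_v\chi^\ell\,\partial_vu\big)
+\big(\Phi_\sigma(u)-u\big)L\chi^\ell .
\]
The right side converges boundedly to $\cL u$ as $\sigma\to0$. This is clear
where $u>0$. At the points of $\cU\cap\operatorname{supp}\chi^\ell$ where $u=0$
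we have $t>T$ and $\omega(t)=\omega'(t)=0$, so that $\cL u=\partial_vu=0$. From
$\cE_P(\varphi)\le0$ we obtain
\[
\langle\one_{\cU}P,-g+a\cL H\rangle+\int(u_g+aH)(0,z)\,P_0(dz)\le0.
\]
Since $\int u_g(0,z)P_0(dz)=\langle P^{\min},g\rangle$, the result follows as
$a\to0$.
\end{proof}

\subsection{The representation formula.}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $P$ be a weak solution. By Lemma \ref{Lpos}, the number
$\langle\one_{\cU}P-P^{\min},g\rangle$ depends only on $A_g$, and it is a
positive linear functional of $A_g$. For functions of $t$ alone, Lemma
\ref{LGamma} gives
\[
A_\omega(s)=c_0\int_0^\infty\omega(s+t)\,t^{-\kappa/2}dt.
\]
Every $\psi\in C_c^\infty([0,\infty))$ has this form. By Abel's inversion
formula, it suffices to take for $\omega(s)$ a constant multiple of
$\int_0^\infty\psi'(s+t)t^{\kappa/2-1}dt$. Hence there is a nonnegative Radon
measure $\mu$ on $[0,\infty)$ such that
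\[
\langle\one_{\cU}P-P^{\min},g\rangle=c_0^{-1}\int A_g\,d\mu
\]
whenever $A_g$ is smooth. By positivity this extends to all $g\in\cG$, since
$A_g$ can be approximated from above and below by smooth functions with supports
in a fixed compact set. Together with Lemma \ref{LGamma}, this proves
\eqref{rep}. Taking total masses in \eqref{rep} gives \eqref{abel}.

Equation \eqref{abel} determines $\int A_\omega\,d\mu$ for every $\omega$. Hence
$m$ determines $\mu$, and therefore $P$.

Conversely, suppose that $m\ge0$ satisfies \eqref{abel}. Then \eqref{rep} defines
a probability measure for almost every $t$. Write $\varphi\in\cT$ as
$\omega+\varphi_1$, with $\omega(t)=\varphi(t,0,0)$. We have $\cE_P(\omega)=0$ by
conservation of mass. Moreover,
\[
\cE_P(\varphi_1)=\cE_{P^{\min}}(\varphi_1)+c_0^{-1}\int A_{\cL\varphi_1}\,d\mu
+\int_0^\infty m(t)\,\cL\varphi_1(t,0,0)\,dt.
\]
The first two terms vanish by \eqref{null}, and the third by \eqref{flatphi}.
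Thus $P$ is a weak solution, and its mass at the origin is $m$.
\end{proof}

\end{document}
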